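\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\hex}{h_{\mathrm{ex}}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Stability of GL vorticities by averaging over circles]{Stability of limiting Ginzburg-Landau vorticities in 2D: a proof by averaging over circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

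\begin{document}

\begin{abstract}
We consider solutions of the two-dimensional Ginzburg-Landau equations with an applied field of order \(|\log\e|\) and an energy of order \(|\log\e|^2\). Assuming convergence of the energies, Rodiac found the limit of their second inner variation and deduced a stability condition for the limiting vorticity. We give a short proof of this theorem. The sharp lower bound for the energy is obtained from Plancherel's theorem and from the fact that circulations along circles are close to \(2\pi\Z\). Applied after area-preserving linear changes of variables, this bound identifies the limits of all the quadratic terms. The proof uses no vortex balls, no Jacobian estimate, no limiting criticality condition and no regularity theory for limiting vorticities. It also covers the case of a constant limiting field, which the original statement sets aside, and the equation without magnetic field.
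\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Ginzburg-Landau equations and their mean-field limit}

A type-II superconductor whose cross-section is a smooth, bounded, simply connected domain \(\Omega\subset\R^2\), placed in a uniform field of intensity \(\hex>0\), is modelled by the Ginzburg-Landau (GL) energy
\[
\GL_\e(u,A)=\frac12\int_\Omega\Big(|\nabla_Au|^2+\frac1{2\e^2}(1-|u|^2)^2\Big)+\frac12\int_{\R^2}|\curl A-\hex|^2 .
\]
The order parameter \(u\) and the vector potential \(A\) range over
\[
X=\{(u,A)\in H^1(\Omega,\mathbb C)\times H^1_{\rm loc}(\R^2,\R^2):\ \curl A-\hex\in L^2(\R^2)\}.
\]
We write \(\nabla_Au=(\p_1^Au,\p_2^Au)=\nabla u-iAu\) and \(\langle z,w\rangle=\operatorname{Re}(z\bar w)\). The Euler-Lagrange equations are
\begin{equation}\label{eq:GL}
\left\{
\begin{array}{rcll}
-(\nabla_A)^2u&=&\e^{-2}u(1-|u|^2)&\text{in }\Omega,\\
-\nabla^\perp\curl A&=&\langle iu,\nabla_Au\rangle&\text{in }\Omega,\\
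\curl A&=&\hex&\text{in }\R^2\setminus\Omega,\\
\nu\cdot\nabla_Au&=&0&\text{on }\p\Omega,
\end{array}\right.
\end{equation}
and we fix the gauge by the Coulomb condition
\begin{equation}\label{eq:Coulomb}
\dive A=0\ \text{ in }\Omega,\qquad A\cdot\nu=0\ \text{ on }\p\Omega.
\end{equation}
A solution is called \emph{stable} if
\[
\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}\GL_\e(u+tv,A+tB)\ge0\qquad\text{for all }(v,B)\in C^\infty(\overline\Omega,\mathbb C)\times C_c^\infty(\R^2,\R^2).
\]

Let \(\e\) tend to \(0\) along a sequence, and let \((u_\e,A_\e)\in X\) solve \eqref{eq:GL}--\eqref{eq:Coulomb} in the regime
\begin{equation}\label{eq:regime}
\GL_\e(u_\e,A_\e)\le C\hex^2,\qquad \frac{\hex}{|\log\e|}\to\lambda\in(0,+\infty).
\end{equation}
The induced field, the current and the vorticity are
\[
h_\e=\curl A_\e,\qquad j_\e=\langle iu_\e,\nabla_{A_\e}u_\e\rangle,\qquad \mu_\e=\curl(j_\e+A_\e).
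\]
Solutions are smooth in \(\Omega\) and satisfy \(|u_\e|\le1\) (see the Appendix). Hence \(|\nabla h_\e|=|j_\e|\le|\nabla_{A_\e}u_\e|\), and along a subsequence
\begin{equation}\label{eq:limits}
\frac{h_\e}{\hex}\rightharpoonup h\ \text{ in }H^1(\Omega),\qquad \frac{\mu_\e}{\hex}\to\mu:=-\Delta h+h\ \text{ in }\mathcal D'(\Omega).
\end{equation}
The \emph{limiting vorticity} \(\mu\) is a finite measure. This known fact is reproved in Proposition \ref{prop:lower}.

For minimizers, Sandier-Serfaty \cite{SS00,SS07} characterized \(h\) by an obstacle problem. For arbitrary solutions they proved in \cite{SS03,SS07} the criticality condition
\begin{equation}\label{eq:critical}
\dive\Big(\nabla h\otimes\nabla h-\frac12(|\nabla h|^2+h^2)\Id\Big)=0\quad\text{in }\Omega .
\end{equation}
It allows \(\mu\) to charge curves, and Aydi \cite{Aydi} constructed solutions for which this happens. The structure of the measures satisfying \eqref{eq:critical} was described in \cite{Rod19}. Open Problem 15 of \cite{SS07} asks what else can be said when the solutions are stable. For a bounded number of vortices and no magnetic field, Serfaty \cite{Ser05} had shown that stability is inherited by the limit. The regime \eqref{eq:regime} was treated by Rodiac \cite{Rod25}, whose theorem is the subject of this article.

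\subsection{Main result}

Given \(\eta\in C_c^\infty(\Omega,\R^2)\) with flow \(\{\Phi_t\}_{t\in\R}\), the second inner variation is
\[
\delta^2\GL_\e(u,A,\eta)=\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}\GL_\e\big(u\circ\Phi_t^{-1},(\Phi_t^{-1})^*A\big),
\]
where \(A\) is pulled back as a \(1\)-form.

\begin{theorem}\label{th:main}
Let \((u_\e,A_\e)\in X\) solve \eqref{eq:GL}--\eqref{eq:Coulomb} and satisfy \eqref{eq:regime}. Let \(h\) and \(\mu\) be as in \eqref{eq:limits}, and suppose that
\begin{equation}\label{eq:H}\tag{H}
\lim_{\e\to0}\frac{\GL_\e(u_\e,A_\e)}{\hex^2}=\frac{|\mu|(\Omega)}{2\lambda}+\frac12\int_\Omega\big(|\nabla h|^2+|h-1|^2\big).
\end{equation}
Then \(\delta^2\GL_\e(u_\e,A_\e,\eta)/\hex^2\to Q_h(\eta)\) for every \(\eta\in C^\infty_c(\Omega,\R^2)\), where
\begin{multline*}
Q_h(\eta)=\int_\Omega\Big(|\D\eta^T\nabla^\perp h|^2-|\nabla h|^2\det\D\eta+h^2\big[(\dive\eta)^2-\det\D\eta\big]\Big)\\
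+\frac1\lambda\int_\Omega\Big(\frac{|\D\eta|^2}2-\det\D\eta\Big)\dd|\mu| .
\end{multline*}
If the solutions are stable, then \(Q_h(\eta)\ge0\) for every \(\eta\in C^\infty_c(\Omega,\R^2)\).
\end{theorem}

This is \cite[Theorem 1.3]{Rod25}, except that the convergence is asserted there only when \(h\not\equiv1\). Our argument makes no such distinction.

\subsection{The equation without magnetic field}

The same proof applies to
\[
E_\e(u)=\frac12\int_\Omega\Big(|\nabla u|^2+\frac1{2\e^2}(1-|u|^2)^2\Big),\qquad \delta^2E_\e(u,\eta)=\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}E_\e(u\circ\Phi_t^{-1}),
\]
and gives \cite[Theorem 1.4]{Rod25}.\footnote{We follow the numbering of the arXiv version of \cite{Rod25}. The formula displayed in its Theorem 1.4 has a factor \(\frac12\) before the first integral. This is a misprint, and the factor is absent when the formula is used in Section 4 of that paper.}

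\begin{theorem}\label{th:without}
Let \(u_\e\) be smooth solutions of \(-\Delta u_\e=\e^{-2}u_\e(1-|u_\e|^2)\) in \(\Omega\) with \(E_\e(u_\e)\le C|\log\e|^2\). Write \(\langle iu_\e,\nabla u_\e\rangle=\nabla^\perp U_\e\). Suppose that \(U_\e/|\log\e|\rightharpoonup U\) in \(H^1(\Omega)\) and that, with \(\mu=\Delta U\),
\begin{equation}\label{eq:H'}\tag{H'}
\lim_{\e\to0}\frac{E_\e(u_\e)}{|\log\e|^2}=\frac{|\mu|(\Omega)}2+\frac12\int_\Omega|\nabla U|^2 .
\end{equation}
Then for every \(\eta\in C^\infty_c(\Omega,\R^2)\),
\[
\lim_{\e\to0}\frac{\delta^2E_\e(u_\e,\eta)}{|\log\e|^2}=\int_\Omega\Big(|\D\eta^T\nabla^\perp U|^2-|\nabla U|^2\det\D\eta\Big)+\int_\Omega\Big(\frac{|\D\eta|^2}2-\det\D\eta\Big)\dd|\mu| .
\]
\end{theorem}

\subsection{Method of proof}

The difficulty is to find the limit of the matrix with entries \(\langle\p_k^{A_\e}u_\e,\p_l^{A_\e}u_\e\rangle/\hex^2\). It has the form \(\nabla^\perp h\otimes\nabla^\perp h+N\) for a matrix-valued defect measure \(N\), and one has to show that \(N=\frac{|\mu|}{2\lambda}\Id\).

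In \cite{Rod25} the trace of \(N\) is computed with the vortex-ball construction \cite{Jer99,San98} and the Jacobian estimate \cite{JS02a,SS07}. The traceless part is shown to be holomorphic by means of \eqref{eq:critical}. When \(h\not\equiv1\), the structure theorem of \cite{Rod19} provides a disc free of vorticity. The traceless part vanishes on this disc, and therefore everywhere.

We replace all of these steps by the single inequality
\begin{equation}\label{eq:idea}
N:LL^T\ge\frac{|\mu|}\lambda\qquad\text{for all }L\in SL_2(\R).
\end{equation}
Assumption \eqref{eq:H} forces equality at \(L=\Id\), and differentiating in \(L\) shows that \(N\) is a multiple of the identity. To prove \eqref{eq:idea} we reduce to \(L=\Id\) by a change of variables. The circulation \(\gamma\) of \(j_\e+A_\e\) along a circle is close to \(2\pi\Z\), so that \(2\pi|\gamma|\le\gamma^2\) up to a small error. We integrate this over all centres \(x\) and radii \(r\) against \(\mathrm dx\dd r/r^3\). The left-hand side produces the vorticity times \(|\log\e|\). Plancherel's theorem bounds the right-hand side by the energy, with the sharp constant. The vortices never have to be located.

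Several ideas come from earlier work. For \(L=\Id\), \eqref{eq:idea} is in substance the \(\Gamma\)-liminf inequality of Sandier-Serfaty \cite{SS00} and Jerrard-Soner \cite{JS02b}. For general \(L\) it is a variant of the product estimate of Sandier-Serfaty \cite{SS04}, who also observed that equality in such bounds forces isotropy; see \cite{KS10} for a quantitative version. Writing a Coulomb energy as an integral, over all balls, of the squared enclosed charge is the device of Fefferman-de la Llave \cite{FdlL}, extended in \cite{HS02}. Finally, \(d^2\ge|d|\) for \(d\in\Z\) is also the starting point of the ball construction. We use none of the theorems of these papers. What we believe to be new is the derivation of the sharp GL lower bound by averaging over circles, and the resulting proof of Theorem \ref{th:main}.

\subsection{Organization of the paper}

Section \ref{sec:inner} contains the formula for the second inner variation at a solution. In Section \ref{sec:limit} we prove \eqref{eq:idea} and deduce the two theorems. The two textbook facts that we quote are stated in the Appendix.

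\subsection{Notations}

We set \(\nabla^\perp=(-\p_2,\p_1)\), \((\D\eta)_{kl}=\p_l\eta_k\), \(M:M'=\tr(M^TM')\) and \(|M|^2=M:M\). Circles are oriented counterclockwise, with unit tangent \(\tau\), and are integrated with respect to arclength. Measures converge weakly against \(C_c(\Omega)\). To a pair \((u,A)\) we attach
\[
G=\big(\langle\p_k^Au,\p_l^Au\rangle\big)_{1\le k,l\le2},\qquad V=\frac{(1-|u|^2)^2}{2\e^2},\qquad e=\tr G+V .
\]
These quantities carry an index \(\e\) when the pair does. For every real \(2\times2\) matrix \(L\) we have \(|L^T\nabla_Au|^2=G:LL^T\).

\section{Inner variations at a solution}\label{sec:inner}

The formula below is the one of \cite[Section 2]{Rod25}, and the comparison with outer variations goes back to \cite{Le11,LS19}. At a solution the flow can be replaced by \(\Id+t\eta\), which shortens the computation.

\begin{proposition}\label{prop:inner}
Let \((u,A)\in X\) be a solution of \eqref{eq:GL}, smooth in \(\Omega\). Let \(\eta\in C_c^\infty(\Omega,\R^2)\) and \(M=\D\eta\). Then
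\begin{equation}\label{eq:second}
\delta^2\GL_\e(u,A,\eta)=\int_\Omega\Big(G:\big[MM^T-(\det M)\Id\big]+V\det M+(\curl A)^2\big[(\tr M)^2-\det M\big]\Big).
\end{equation}
This quantity is non-negative if \((u,A)\) is stable. Formula \eqref{eq:second} with \(A=0\) holds for smooth critical points of \(E_\e\).
\end{proposition}

\begin{proof}
Let \(\Psi_t\) be either \(\Phi_t\) or \(\Id+t\eta\), with \(t\) small, and put \(w_t=(u_t,A_t)=(u\circ\Psi_t^{-1},(\Psi_t^{-1})^*A)\). The curve \(w_t\) is smooth in \((t,x)\) for \(x\in\Omega\) and does not depend on \(t\) outside \(\supp\eta\). So its derivatives \(\dot w,\ddot w\) at \(t=0\) are smooth and compactly supported in \(\Omega\), and the chain rule gives
\[
\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}\GL_\e(w_t)=\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}\GL_\e(w_0+t\dot w)+\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\GL_\e(w_0+t\ddot w).
\]
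The last term vanishes by \eqref{eq:GL}, which proves the assertion on stable solutions. Moreover \(\dot w=(-\D u\,\eta,\,-\D A\,\eta-\D\eta^TA)\) for both choices of \(\Psi_t\). We may therefore compute with \(\Psi_t=\Id+t\eta\).

Let \(F=\Id+tM\) and \(\theta=\det F=1+t\tr M+t^2\det M\). We have \((\nabla_{A_t}u_t)\circ\Psi_t=F^{-T}\nabla_Au\) and \((\curl A_t)\circ\Psi_t=\theta^{-1}\curl A\), and \(\int_\Omega\curl A_t\) does not depend on \(t\). A change of variables gives
\begin{equation}\label{eq:transported}
\GL_\e(w_t)=\frac12\int_\Omega\Big(G:\theta F^{-1}F^{-T}+\theta V+\theta^{-1}(\curl A)^2\Big)+\text{const}.
\end{equation}
Since \(F^{-1}=\Id-tM+t^2M^2+O(t^3)\), the coefficient of \(t^2\) in \(\theta F^{-1}F^{-T}\) is
\[
MM^T+\big(M^2-(\tr M)M\big)+\big(M^2-(\tr M)M\big)^T+(\det M)\Id .
\]
By the Cayley-Hamilton theorem this equals \(MM^T-(\det M)\Id\). The coefficients of \(t^2\) in \(\theta\) and \(\theta^{-1}\) are \(\det M\) and \((\tr M)^2-\det M\). This proves \eqref{eq:second}. For \(E_\e\), delete \(A\) throughout.
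\end{proof}

\section{Passing to the limit in the quadratic terms}\label{sec:limit}

Throughout this section \(\hex/|\log\e|\to\lambda\in(0,+\infty)\). The GL equations are not used before Section \ref{sec:proofs}.

\subsection{Circulations along circles}

The first lemma expresses the quantization of the circulation.

\begin{lemma}\label{lem:circle}
Let \((u,A)\) be smooth near a circle \(\mathcal C\) of radius \(r\ge\e\). Put \(j=\langle iu,\nabla_Au\rangle\) and \(\gamma=\int_{\mathcal C}(j+A)\cdot\tau\). Then
\[
2\pi|\gamma|\le\gamma^2+20\pi^2\e\int_{\mathcal C}e .
\]
\end{lemma}

\begin{proof}
Every real number satisfies \(2\pi|\gamma|-\gamma^2\le2\pi\dist(\gamma,2\pi\Z)\). Indeed, the left-hand side is \(|\gamma|(2\pi-|\gamma|)\), which is negative for \(|\gamma|>2\pi\) and at most \(2\pi\min(|\gamma|,2\pi-|\gamma|)\) otherwise. So it suffices to show that
\begin{equation}\label{eq:dist}
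\dist(\gamma,2\pi\Z)\le10\pi\e\int_{\mathcal C}e .
\end{equation}
Set \(\rho=|u|\). Young's inequality gives
\begin{equation}\label{eq:Young}
|1-\rho^2|\,|\nabla_Au|\le\e\,e .
\end{equation}
Where \(\rho>0\) we write locally \(u=\rho\exp(i\varphi)\), so that \(|\nabla_Au|^2=|\nabla\rho|^2+\rho^2|\nabla\varphi-A|^2\) and
\begin{equation}\label{eq:polar}
j+A-\nabla\varphi=(\rho^2-1)(\nabla\varphi-A).
\end{equation}
If \(\rho\ge\frac12\) on \(\mathcal C\), then \(\int_{\mathcal C}\nabla\varphi\cdot\tau\in2\pi\Z\), and by \eqref{eq:Young} the right-hand side of \eqref{eq:polar} has modulus at most \(2\e\,e\). This gives \eqref{eq:dist}.

Suppose now that \(\rho<\frac12\) somewhere on \(\mathcal C\). If \(\rho\le\frac34\) on all of \(\mathcal C\), then \(\e\int_{\mathcal C}V\ge\pi(\frac7{16})^2\) because \(r\ge\e\). If not, \(\rho\) runs through \([\frac12,\frac34]\) along some arc, and \eqref{eq:Young} gives \(\e\int_{\mathcal C}e\ge\frac7{16}\cdot\frac14\). In both cases \(\e\int_{\mathcal C}e\ge\frac1{10}\), and \eqref{eq:dist} holds because its left-hand side is at most \(\pi\).
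\end{proof}

For \(f\in L^2(\R^2,\R^2)\) and \(r>0\) we set
\[
\Gamma_rf(x)=\int_{\p B(x,r)}f\cdot\tau .
\]
This is the convolution of \(f\) with a finite vector measure, so \(\Gamma_rf\in L^2(\R^2)\). By Stokes' formula and density, \(\Gamma_rf=\mathbf 1_{B(0,r)}*\curl f\) as distributions.

\begin{lemma}\label{lem:Plancherel}
For every \(f\in L^2(\R^2,\R^2)\),
\[
\frac1{2\pi^2}\int_0^\infty\|\Gamma_rf\|_{L^2}^2\,\frac{\mathrm dr}{r^3}\le\|f\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
The Fourier transform of \(\mathbf 1_{B(0,r)}\) is \(2\pi rJ_1(r|\xi|)/|\xi|\), where \(J_1\) is the Bessel function, and \(\int_0^\infty J_1(s)^2\dd s/s=\frac12\) (see the Appendix). Since \(|\widehat{\curl f}(\xi)|\le|\xi||\hat f(\xi)|\),
\[
\int_0^\infty|\widehat{\Gamma_rf}(\xi)|^2\,\frac{\mathrm dr}{r^3}\le4\pi^2|\hat f(\xi)|^2\int_0^\infty J_1(r|\xi|)^2\,\frac{\mathrm dr}r=2\pi^2|\hat f(\xi)|^2 .
\]
Integrate in \(\xi\) and apply Plancherel's theorem.
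\end{proof}

The two lemmas together give the sharp lower bound.

\begin{proposition}\label{prop:lower}
Let \((u_\e,A_\e)\) be smooth in an open set \(\omega\subset\R^2\), with \(\int_\omega e_\e\le C\hex^2\). Suppose that \(K_\e:=(j_\e+A_\e)/\hex\rightharpoonup K\) in \(L^2(\omega)\). Then \(\curl K\) is a finite measure in \(\omega\), and for every \(L\in SL_2(\R)\),
\[
\frac1\lambda|\curl K|(\omega)\le\liminf_{\e\to0}\int_\omega|L^T(K_\e-K)|^2 .
\]
\end{proposition}

\begin{proof}
The pairs \((u_\e\circ L,\,L^TA_\e\circ L)\) satisfy the same hypotheses in \(L^{-1}\omega\), with \(L^TK_\e\circ L\) in place of \(K_\e\). Since \(\det L=1\), this change of variables preserves both the Lebesgue measure and the total variation of the curl. We may thus assume that \(L=\Id\).

Extend \(K_\e\) and \(K\) by zero, and fix \(\psi\in C_c^\infty(\omega)\) with \(|\psi|\le1\). Put \(\ell=|\log\e|\) and \(I_\e=(\e\ell,1/\ell)\). If \(\e\) is small, \(x\in\supp\psi\) and \(r\in I_\e\), then \(\p B(x,r)\subset\omega\), and Lemma \ref{lem:circle} gives
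\[
2\pi\hex\,\psi(x)\,\Gamma_rK_\e(x)\le\hex^2\,|\Gamma_rK_\e(x)|^2+20\pi^2\e\int_{\p B(x,r)}e_\e .
\]
We integrate over \(\supp\psi\times I_\e\) against \(\mathrm dx\dd r/r^3\) and divide by \(2\pi^2\hex^2\):
\begin{equation}\label{eq:average}
\frac1{\hex}\int_{I_\e}\Big(\frac1{\pi r^2}\int\psi\,\Gamma_rK_\e\Big)\frac{\mathrm dr}r\le\frac1{2\pi^2}\int_0^{1/\ell}\|\Gamma_rK_\e\|_{L^2}^2\frac{\mathrm dr}{r^3}+\frac{20\pi\e}{\hex^2}\int_\omega e_\e\int_{\e\ell}^\infty\frac{\mathrm dr}{r^2}.
\end{equation}
The last term is \(O(1/\ell)\).

On the left, the expression in parentheses equals \(-\int K_\e\cdot\nabla^\perp\psi_r\), where \(\psi_r(x)\) is the mean of \(\psi\) on \(B(x,r)\). We have \(\psi_r\to\psi\) in \(H^1(\R^2)\) as \(r\to0\), and \(K_\e\rightharpoonup K\) in \(L^2\). So this expression tends to \(\langle\curl K,\psi\rangle\), uniformly for \(r\in I_\e\). Since \(\int_{I_\e}\mathrm dr/r=\ell-2\log\ell\), the left-hand side of \eqref{eq:average} tends to \(\langle\curl K,\psi\rangle/\lambda\).

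By the triangle inequality and Lemma \ref{lem:Plancherel}, the square root of the remaining term is at most
\[
\|K_\e-K\|_{L^2}+\Big(\frac1{2\pi^2}\int_0^{1/\ell}\|\Gamma_rK\|_{L^2}^2\frac{\mathrm dr}{r^3}\Big)^{1/2}.
\]
The last integral tends to \(0\), because the integral over \((0,\infty)\) is finite by the same lemma. Hence \(\langle\curl K,\psi\rangle/\lambda\le\liminf\|K_\e-K\|_{L^2}^2\), and we take the supremum over \(\psi\).
\end{proof}

\subsection{The case with magnetic field}

We now consider families for which the lower bound is attained.

\begin{proposition}\label{prop:isotropy}
Let \((u_\e,A_\e)\) be smooth in \(\Omega\), with \(|u_\e|\le1\) and \(\int_\Omega e_\e\le C\hex^2\). Suppose that \(j_\e/\hex\rightharpoonup j\) weakly and \(A_\e/\hex\to a\) strongly in \(L^2(\Omega)\). Put \(\mu=\curl(j+a)\), and assume that
\begin{equation}\label{eq:upper}
\limsup_{\e\to0}\frac1{\hex^2}\int_\Omega e_\e\le\frac{|\mu|(\Omega)}\lambda+\int_\Omega|j|^2 .
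\end{equation}
Then
\[
\frac{V_\e}{\hex^2}\to0\ \text{ in }L^1(\Omega),\qquad \frac{G_\e}{\hex^2}\rightharpoonup j\otimes j+\frac{|\mu|}{2\lambda}\Id\ \text{ as measures in }\Omega .
\]
\end{proposition}

\begin{proof}
It is enough to prove this along a subsequence of any given subsequence. We may therefore assume that \(G_\e/\hex^2\rightharpoonup j\otimes j+N\), where \(N\) is a finite measure with values in symmetric matrices.

Let \(L\in SL_2(\R)\). Since \(|u_\e|\le1\),
\begin{equation}\label{eq:current}
|L^Tj_\e|^2\le|L^T\nabla_{A_\e}u_\e|^2=G_\e:LL^T .
\end{equation}
Apply Proposition \ref{prop:lower} in an open set \(\omega\Subset\Omega\), with \(K=j+a\). Using the strong convergence of \(A_\e/\hex\), and then the weak convergence of \(j_\e/\hex\), we get
\[
\frac{|\mu|(\omega)}\lambda\le\liminf_{\e\to0}\int_\omega\Big|L^T\Big(\frac{j_\e}{\hex}-j\Big)\Big|^2\le\liminf_{\e\to0}\int_\omega\frac{G_\e:LL^T}{\hex^2}-\int_\omega|L^Tj|^2 .
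\]
The measures \(G_\e:LL^T\) are non-negative and \(\overline\omega\) is compact, so the right-hand side is at most \(N(\overline\omega):LL^T+\int_{\p\omega}|L^Tj|^2\dd x\). Let \(\omega\) be the \(\delta\)-neighbourhood of a compact set \(E\subset\Omega\), and let \(\delta\to0\). We obtain
\begin{equation}\label{eq:key}
\frac{|\mu|(E)}\lambda\le N(E):LL^T .
\end{equation}
By inner regularity, \eqref{eq:key} holds for all Borel sets \(E\subset\Omega\).

In particular \(\tr N\ge|\mu|/\lambda\). On the other hand, \eqref{eq:upper} and the lower semicontinuity of mass give
\[
\tr N(\Omega)+\limsup_{\e\to0}\int_\Omega\frac{V_\e}{\hex^2}\le\frac{|\mu|(\Omega)}\lambda .
\]
Hence \(V_\e/\hex^2\to0\) in \(L^1(\Omega)\) and \(\tr N=|\mu|/\lambda\). In other words, \eqref{eq:key} is an equality for \(L=\Id\).

Let \(S\) be symmetric and traceless, and take \(L=\exp(tS)\in SL_2(\R)\) in \eqref{eq:key}. The function \(t\mapsto N(E):\exp(2tS)\) is minimal at \(t=0\), so \(N(E):S=0\). Thus \(N(E)\) is a multiple of \(\Id\) for every \(E\), and \(N=\frac{|\mu|}{2\lambda}\Id\).
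\end{proof}

\subsection{The case without magnetic field}

This subsection is needed only for Theorem \ref{th:without}, where no boundary condition is imposed and \(|u_\e|\) may exceed \(1\).

\begin{proposition}\label{prop:nobound}
Proposition \ref{prop:isotropy} holds without the assumption \(|u_\e|\le1\).
\end{proposition}

\begin{proof}
That assumption served only in \eqref{eq:current}, which always holds for the truncated current \(\tilde\jmath_\e=j_\e/\max(1,|u_\e|^2)\). With this current, the factor \(\rho^2-1\) in \eqref{eq:polar} becomes \(\min(\rho^2-1,0)\). So Lemma \ref{lem:circle} and Proposition \ref{prop:lower} hold for \(\tilde\jmath_\e\) with the same proofs. Finally, \(|\tilde\jmath_\e|\le|\nabla_{A_\e}u_\e|\), and \(|j_\e-\tilde\jmath_\e|\le\e\,e_\e\) by \eqref{eq:Young}. Hence \(\tilde\jmath_\e/\hex\rightharpoonup j\) in \(L^2(\Omega)\), and the proof of Proposition \ref{prop:isotropy} applies with \(\tilde\jmath_\e\) in place of \(j_\e\).
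\end{proof}

\subsection{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{eq:limits}, \(h_\e/\hex\to h\) strongly in \(L^2(\Omega)\). By the second equation in \eqref{eq:GL}, \(j_\e/\hex\rightharpoonup j:=-\nabla^\perp h\) in \(L^2(\Omega)\). Since \(\Omega\) is simply connected, \eqref{eq:Coulomb} gives \(A_\e=\nabla^\perp\xi_\e\) with \(\xi_\e\in H_0^1(\Omega)\) and \(\Delta\xi_\e=h_\e\). Therefore \(A_\e/\hex\) converges strongly in \(L^2(\Omega)\) to a field \(a\) with \(\curl a=h\), and \(\curl(j+a)=-\Delta h+h=\mu\). Moreover
\[
2\,\GL_\e(u_\e,A_\e)=\int_\Omega e_\e+\int_\Omega|h_\e-\hex|^2,
\]
so \eqref{eq:H} implies \eqref{eq:upper}, and Proposition \ref{prop:isotropy} applies.

We divide \eqref{eq:second} by \(\hex^2\) and let \(\e\to0\). As \(M=\D\eta\) is continuous and compactly supported, the limit is
\[
\int_\Omega\big[MM^T-(\det M)\Id\big]:\Big(j\otimes j\dd x+\frac{\Id}{2\lambda}\dd|\mu|\Big)+\int_\Omega h^2\big[(\tr M)^2-\det M\big].
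\]
Since \(MM^T:j\otimes j=|\D\eta^T\nabla^\perp h|^2\) and \(|j|=|\nabla h|\), this is \(Q_h(\eta)\). For stable solutions \(\delta^2\GL_\e(u_\e,A_\e,\eta)\ge0\) by Proposition \ref{prop:inner}, and so \(Q_h(\eta)\ge0\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:without}]
Apply Proposition \ref{prop:nobound} with \(A_\e=0\), \(j=\nabla^\perp U\), \(\lambda=1\) and \(|\log\e|\) in the role of \(\hex\). Condition \eqref{eq:upper} follows from \eqref{eq:H'}. Then pass to the limit in \eqref{eq:second} with \(A=0\), as above.
\end{proof}

\section{Conclusion and perspectives}

The isotropy of the defect measure is a consequence of the convergence of the energies alone, since Proposition \ref{prop:isotropy} involves no equation. Under \eqref{eq:H}, the criticality condition \eqref{eq:critical} even becomes a by-product. At a solution the coefficient of \(t\) in \eqref{eq:transported} vanishes, that is,
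\[
\int_\Omega G_\e:\big[(\dive\eta)\Id-2\D\eta\big]+(V_\e-h_\e^2)\dive\eta=0 .
\]
The matrix in brackets is traceless, so the defect measure does not contribute to the limit, which is the weak form of \eqref{eq:critical}. Without \eqref{eq:H}, our argument gives the inequality \eqref{eq:idea} but does not determine \(N\). We do not know whether \(Q_h\ge0\) holds for stable solutions in that generality.

\section*{Appendix}

Apart from basic real and functional analysis, the proofs rely on the following two facts.

\medskip
\noindent\textbf{Regularity and maximum principle} (\cite[Propositions 3.8--3.10]{SS07}). \emph{If \((u,A)\in X\) solves \eqref{eq:GL}--\eqref{eq:Coulomb}, then \(u\) and \(A\) are smooth in \(\Omega\), \(|u|\le1\) and \(\curl A\in H^1(\Omega)\).}

\medskip
\noindent\textbf{Bessel functions} (\cite[Chapters II and VII]{Watson}). \emph{The functions \(J_0(s)=\frac1{2\pi}\int_0^{2\pi}\exp(-is\cos t)\dd t\) and \(J_1=-J_0'\) satisfy \((sJ_1)'=sJ_0\), \(J_0(0)=1\), \(J_1(0)=0\), and tend to \(0\) at infinity.}

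\medskip
The two formulas used in Lemma \ref{lem:Plancherel} follow. In polar coordinates,
\[
\int_{B(0,r)}\exp(-ix\cdot\xi)\dd x=2\pi\int_0^rJ_0(s|\xi|)\,s\dd s=\frac{2\pi rJ_1(r|\xi|)}{|\xi|},
\]
and the identity \((J_0^2+J_1^2)'=-2J_1^2/s\) gives \(\int_0^\infty J_1(s)^2\dd s/s=\frac12\).

\end{document}
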